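\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cco}{\overline{\operatorname{co}}\,}
\newcommand{\pf}[1]{\smallskip\noindent\textbf{#1}\ }
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}\ }
\newcommand{\eop}{\hfill$\blacksquare$\smallskip}

\begin{document}

\title{Statistical Distances from a Single Set\\ of Structured Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cerreia-Vioglio, Hansen, Maccheroni and Marinacci axiomatize the dominance relation and the behavior of a decision maker who posits a set $Q$ of models and fears that all of them are wrong. For a given $Q$, their theorem assumes convexity and a standard Borel state space, and it yields only a pseudo-distance. We give necessary and sufficient conditions for a true distance. When $Q$ is convex, one axiom on small side bets characterizes the representation of both preferences by a uniform distance, and the Borel assumption gives way to a counting condition that cannot be weakened. For behavior alone and metrizable $Q$, the original axioms already yield a convex lower semicontinuous divergence when $Q$ is convex, and we find the missing axiom when it is not. Behavior turns out to reveal more about $Q$ than its convex hull. Finally, a cancellation axiom characterizes the representation of both preferences by a lower semicontinuous divergence, for every state space and every compact $Q$.
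\end{abstract}

\noindent\textbf{\textit{JEL codes---}} C54, D81

\section{Introduction}

Models guide the decisions of people who know them to be wrong. To guard against the error, a decision maker must consider probabilities that none of her models predicts, and she must say how far each of them lies from each model. This paper asks when such a distance can be derived from her preferences.

The question comes from Cerreia-Vioglio, Hansen, Maccheroni and Marinacci (2022), henceforth CHMM.\footnote{Result numbers refer to their version of June 2022. The journal version treats a single set of models in its online appendix.} Their decision maker posits a compact set $Q$ of structured models. As in Gilboa et al.\ (2010), she has an incomplete dominance relation $\succsim^*$ and a complete behavioral preference $\succsim$. The aim is to represent the first by the rule that $f\succsim^*g$ if and only if
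\begin{equation}\label{eq:dom}
\min_{p\in\Delta}\Big\{\int u(f)dp+c(p,q)\Big\}\ge\min_{p\in\Delta}\Big\{\int u(g)dp+c(p,q)\Big\}\qquad\forall q\in Q,
\end{equation}
and the second by the criterion
\begin{equation}\label{eq:crit}
f\mapsto\min_{p\in\Delta}\Big\{\int u(f)dp+c_Q(p)\Big\},\qquad c_Q(p)=\inf_{q\in Q}c(p,q).
\end{equation}
These formulas describe fear of misspecification when $c$ is a distance, so that $c(p,q)=0$ exactly when $p=q$. Relative entropy gives the criterion of Hansen and Sargent (2022).

Theorem 1 of CHMM obtains (\ref{eq:dom}) and (\ref{eq:crit}) for a convex $Q$ and a standard Borel state space, but without the distance property. Its proof finds a family of variational criteria and names them after the elements of $Q$ through an arbitrary bijection. The cost $c(\cdot,q)$ may therefore have nothing to do with the model $q$. CHMM offer two remedies. One assumes that $c$ is ``uniquely null,'' a condition on the representation rather than on preferences.\footnote{The cost built in their proof does not meet this condition unless $Q$ is a singleton, since one of its sections vanishes on all of $Q$.} The other, their Theorem 2, takes as primitives the preferences that the decision maker would have under many other sets of models, including every singleton. Here we keep to the one set she actually posits.\footnote{Related axiomatizations have other primitives or other targets. Nascimento and Riella (2011) study incomplete variational preferences over lotteries of acts. Lanzani (2025) averages multiplier criteria, Maselli (2025) separates misspecification from ambiguity about the best-fitting model, and Andrews et al.\ (2026) use one conditional preference for each parameter value.}

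\paragraph{Axiomatics}
The missing property is a form of independence for small stakes. We state it through trades among identical copies of the decision maker, in an axiom that mentions no probabilities. For convex $Q$, Theorem \ref{thm:main} shows that the axiom is necessary and sufficient for (\ref{eq:dom}) and (\ref{eq:crit}) to hold with a uniform distance. The state space may be any measurable space with no more events, up to null sets, than there are models in $Q$. This bound is exact, both for our theorem and for that of CHMM (Proposition \ref{pro:size}). Without the new axiom a distance still exists that represents $\succsim$ exactly, and represents $\succsim^*$ on all pairs of acts that are not nearly indifferent (Proposition \ref{pro:old}).

\paragraph{Criterion}
More is true of the criterion (\ref{eq:crit}) taken alone. Let $Q$ be metrizable, as it always is in the setting of CHMM's Theorem 1. If $Q$ is convex, their axioms already imply that $c$ can be a jointly convex and lower semicontinuous divergence. If $Q$ is not convex, one further axiom is necessary and sufficient for a lower semicontinuous distance (Theorem \ref{thm:crit}). The sets of models consistent with a given behavior are then those lying between a revealed set $Q^*$ and its closed convex hull. The set $Q^*$ may contain mixtures of its other members.

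\paragraph{The general case}
One would like a single list of inference rules that delivers both representations with a convex lower semicontinuous distance. No such list exists, because the dominance relations so represented are not closed under intersection (Proposition \ref{pro:limits}). The same example shows that the infimum $c_Q$ in Theorem \ref{thm:main} cannot be required to be attained. An axiom of another kind, which holds some model responsible for each failure of dominance, does characterize representation by a lower semicontinuous divergence. It needs no assumption on the state space and none on $Q$ beyond compactness (Theorem \ref{thm:gen}).

\section{Preliminaries}

\subsection{Mathematics}

\paragraph{Basic notions}
Let $(S,\Sigma)$ be a measurable space and $B_0$ the space of simple measurable real functions, with the supremum norm. The set $\Delta$ of finitely additive probabilities carries the weak* topology, in which it is compact. We write $E_p\varphi=\int\varphi\,dp$ and $\|p-q\|=\sup_{\|\varphi\|\le1}|E_p\varphi-E_q\varphi|$.

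Throughout, $Q$ is a compact set of countably additive probabilities with at least two elements.\footnote{For a singleton, the pseudo-distance of CHMM is already a distance.} An event is $Q$-\emph{null} if it is null under every $q\in Q$, and $\Delta^{\ll}(Q)$ consists of the $p\in\Delta$ that vanish on $Q$-null events. A model $q\in Q$ is a \emph{control measure} if all its null events are $Q$-null. A convex $Q$ has one (Maccheroni and Marinacci, 2001), and by mixing it then has a dense set of them. If $\Sigma$ is countably generated, $Q$ is metrizable.

\paragraph{Statistical distances}
A \emph{cost} is a function $c:\Delta\times Q\to[0,\infty]$ such that each $c(\cdot,q)$ is convex, lower semicontinuous, zero at $q$ and infinite outside $\Delta^{\ll}(Q)$. A cost is:
\begin{itemize}
\item a \emph{distance} if $c(p,q)=0$ implies $p=q$;
\item a \emph{divergence} if it is a distance and $c(p,q)<\infty$ implies $p\ll q$;
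\item \emph{uniform} if, for each event $A$ and $\varepsilon>0$, there is $\delta>0$ such that $|p(A)-q(A)|<\varepsilon$ whenever $c(p,q)<\delta$;
\item \emph{variational} if $c_Q$ is convex and lower semicontinuous;
\item \emph{attained} if the infimum defining $c_Q$ is always a minimum.
\end{itemize}
An attained variational distance is a variational statistical distance in the sense of CHMM. When we call $c$ itself convex or lower semicontinuous, we mean jointly in $(p,q)$. Uniform costs are distances. By compactness, lower semicontinuous distances are uniform and attained. This covers all $\phi$-divergences.

\subsection{Decision theory}

Consequences form a convex set $X$. Acts are the finite-valued measurable maps from $S$ to $X$, and consequences are viewed as constant acts. A \emph{preference} is a preorder $\succsim$ on acts that has some strict comparison, respects statewise comparisons, and makes the sets $\{\alpha:\alpha f+(1-\alpha)g\succsim h\}$ and $\{\alpha:h\succsim\alpha f+(1-\alpha)g\}$ closed in $[0,1]$. With $\alpha$ ranging over $(0,1)$ and $x,y,z,z'$ over $X$, a preference is:
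\begin{itemize}
\item \emph{unbounded} if, whenever $x\succ y$, some $z,z'$ satisfy $\frac12z+\frac12y\succsim x$ and $y\succsim\frac12x+\frac12z'$;
\item \emph{rational} if it is complete and $x\sim y$ implies $\alpha x+(1-\alpha)z\sim\alpha y+(1-\alpha)z$;
\item a \emph{dominance relation} if it is complete on $X$, its upper contour sets are convex, and the comparison of $\alpha f+(1-\alpha)x$ with $\alpha g+(1-\alpha)x$ does not depend on $x$.
\end{itemize}
A utility $u$ and a cost $c$ \emph{represent} $\succsim^*$ if $f\succsim^*g$ is equivalent to (\ref{eq:dom}). They \emph{represent} $\succsim$ if the criterion (\ref{eq:crit}) does.

\section{Models and preferences}

\subsection{Coherence}

We start from the axioms of CHMM. Here $\int fdp\in X$ is the $p$-average of the consequences of $f$.
\begin{enumerate}
\item[A.1] \emph{Consistency}: $f\succsim^*g$ implies $f\succsim g$.
\item[A.2] \emph{Caution}: $f\not\succsim^*x$ implies $x\succsim f$.
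\item[A.3] \emph{Objective $Q$-coherence}: $f\sim^*g$ if $f$ and $g$ differ only on a $Q$-null event.
\item[A.4] \emph{Subjective $Q$-coherence}: $p\in\cco Q$ if and only if, for all $f$ and $x$, $x\succ^*\int fdp$ implies $x\succ f$.
\end{enumerate}

\begin{definition}
A pair $(\succsim^*,\succsim)$ is \emph{coherent} if $\succsim^*$ is an unbounded dominance relation, $\succsim$ is a rational preference, and A.1--A.4 hold.
\end{definition}

Coherence is statement (i) of CHMM's Theorem 1. It implies that one onto affine $u:X\to\mathbb R$ represents both relations on $X$. We fix $u$; another normalization would only rescale the quantities below. A \emph{bet} is an element $\eta$ of $B_0$, and $f+\eta$ denotes any act with utility $u(f)+\eta$. All such acts are indifferent under both relations. We write $x_f$ for a consequence with $x_f\sim f$.

\subsection{Trades}

Consider finitely many identical selves of the decision maker, each holding an act. A \emph{profile} is the unordered list of their holdings. The selves may perform the following trades, any finite number of times.
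\begin{enumerate}
\item[T.1] \emph{Upgrade}: a self replaces $g$ by some $f\succsim^*g$.
\item[T.2] \emph{Transfer}: two selves replace $f,g$ by $f+k,g-k$, where $k\in\mathbb R$.
\item[T.3] \emph{Pooling}: two selves replace $f,g$ by two copies of $\frac12f+\frac12g$.
\item[T.4] \emph{Side bet}: two selves replace constant acts $x,y$ by $x+\eta+\pi(\eta)$ and $y-\eta$.
\end{enumerate}
In T.4 the selves take opposite sides of a bet and receive an outside payment $\pi(\eta)$. We call $\pi:B_0\to[0,\infty)$ a \emph{premium} if it is negligible for small stakes:
\[
\lim_{\alpha\downarrow0}\pi(\alpha\eta)/\alpha=0\qquad\forall\eta\in B_0 .
\]

\begin{enumerate}
\item[A.5] \emph{Independence in the small}: there is a premium such that, whenever $n\ge1$ copies of $g$ can be traded into $n$ copies of $f$, we have $f\succsim^*g$.
\end{enumerate}

Gilboa et al.\ (2010) read axioms on dominance as rules for proving that one act is better than another. In a coherent pair, T.1--T.3 are already valid steps in such a proof. So is T.4 with the first-order payment $2\|\eta\|$, since it then reduces to a transfer and two upgrades. Axiom A.5 says that a negligible payment is enough. Its rationale is that the selves would quote the same odds whichever model they adopted, so a small bet between them should cost them almost nothing in total.\footnote{The distinction between first-order and negligible premia is that of Segal and Spivak (1990). In form, A.5 is a cancellation axiom, in the tradition of Scott (1964) and, for concave utility, Richter and Wong (2004).} A zero premium characterizes the unanimous expected utility rule of Gilboa et al.\ (2010).

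The axiom does not follow from coherence. Let $\succsim^*$ and $\succsim$ both be the max-min preference over $Q$. A side bet, followed by upgrades to certainty equivalents, changes total utility by $\pi(\eta)+\min_{q\in Q}E_q\eta-\max_{q\in Q}E_q\eta$. For a small bet on which the models disagree, this is a sure loss.

\section{Representation with convex structured information}

In this section $Q$ is convex. In place of a standard Borel space we use the condition
\begin{equation}\label{eq:size}
\text{the number of events, up to $Q$-null events, is at most }|Q| .
\end{equation}
Since $Q$ contains a segment, (\ref{eq:size}) holds for every countably generated $\Sigma$. It also holds for products of continuum many such spaces.

\begin{theorem}\label{thm:main}
Let $Q$ be convex and satisfy (\ref{eq:size}). The following statements are equivalent:
\begin{enumerate}
\item[(i)] $(\succsim^*,\succsim)$ is coherent and satisfies independence in the small;
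\item[(ii)] an onto affine $u$ and a uniform variational distance $c$ represent both $\succsim^*$ and $\succsim$.
\end{enumerate}
Moreover, the premium can be taken proportional to $\|\eta\|^2$ if and only if $c$ can be chosen with $c(p,q)\ge\lambda\|p-q\|^2$ for some $\lambda>0$ and all $p,q$.
\end{theorem}

The distance property now comes from an axiom on preferences, and the criterion indexed by $q$ in (\ref{eq:dom}) agrees to first order with expected utility under $q$. The last part gives the preferential counterpart of Pinsker's inequality.

\subsection{The reach of the original axioms}

Coherence alone yields more than CHMM's Theorem 1 states.

\begin{proposition}\label{pro:old}
Let $Q$ be convex and satisfy (\ref{eq:size}), and let $(\succsim^*,\succsim)$ be coherent.
\begin{enumerate}
\item[(i)] Both relations are represented by an attained variational cost with $c_Q^{-1}(0)=Q$.
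\item[(ii)] For each $\varepsilon>0$, some attained variational distance represents $\succsim$ and has the following property: (\ref{eq:dom}) always implies $f\succsim^*g$, and the converse holds unless $0\le u(x_f)-u(x_g)<\varepsilon$.
\end{enumerate}
\end{proposition}

Point (i) is the representation of CHMM on more general state spaces, with the added property $c(q,q)=0$. Point (ii) gives a statistical distance in their sense, and confines the error to pairs of nearly indifferent acts. The condition on the state space cannot be relaxed for any convex $Q$.

\begin{proposition}\label{pro:size}
Let $Q$ be convex and $X=\mathbb R$. If (\ref{eq:size}) fails, some coherent pair satisfies A.5 although its dominance relation is not the unanimity rule of any family of at most $|Q|$ variational criteria with utility $u$.
\end{proposition}

\subsection{Two limits}

One might hope to replace A.5 by the plain requirement that small acts be ranked by unanimous expected utility. One might also hope for an attained distance in Theorem \ref{thm:main}. Both hopes fail on five states.

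\begin{proposition}\label{pro:limits}
Let $|S|=5$, $\Sigma=2^S$ and $X=\mathbb R$, and let $Q$ be a segment of full-support probabilities.
\begin{enumerate}
\item[(i)] In some coherent pair, $\succsim^*$ agrees with unanimous expected utility over $Q$ on all acts with $\|u(f)\|\le1/2$, yet no distance represents $\succsim^*$.
\item[(ii)] There are two dominance relations, represented by the same $u$ and by convex lower semicontinuous divergences, whose intersection is represented by no attained variational distance. The intersection belongs to a coherent pair and satisfies A.5.
\end{enumerate}
\end{proposition}

Call a condition an \emph{inference rule} if it says that certain dominance comparisons, finitely or infinitely many, imply another one. Inference rules are preserved under intersection. By (ii), no set of them, added to coherence, characterizes attained variational distances. The same is true of convex lower semicontinuous distances, which are attained and variational.

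\section{Representation with general structured information}

We now drop both convexity and (\ref{eq:size}).

\subsection{The decision criterion}

Axioms A.1--A.4 see $Q$ only through $\cco Q$. Lists of bets see more, because each model may find some bet on a list unfavorable while a mixture of the models favors them all. Say that $\eta$ is \emph{attractive at} $f$ if $f+t\eta\succ f$ for some $t>0$.

\begin{enumerate}
\item[A.6] \emph{Joint $Q$-coherence}: if $\min_{i\le n}E_q\eta_i<0$ for all $q\in Q$, then there is $\delta>0$ such that, at each act $f$, one of the bets
\[
\eta_1,\ \dots,\ \eta_n,\ u(f)-u(x_f)+\delta
\]
is not attractive.
\end{enumerate}

The last bet enlarges the position $f$ at a price $\delta$ below its certainty equivalent. If it is attractive for a small $\delta$, fear of misspecification has little weight at $f$. The decision maker should then not be attracted by every item of a list that no structured model endorses in full.

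\begin{theorem}\label{thm:crit}
Let $Q$ be metrizable. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\succsim$ is the behavioral preference of a coherent pair and is jointly $Q$-coherent;
\item[(ii)] an onto affine $u$ and a lower semicontinuous distance $c$ represent $\succsim$.
\end{enumerate}
If control measures are dense in $Q$, then $c$ can be chosen to be a divergence. If $Q$ is convex, joint $Q$-coherence follows from coherence, and $c$ can be chosen to be a convex lower semicontinuous divergence.
\end{theorem}

Thus, under exactly the hypotheses of CHMM's Theorem 1, the criterion always has a divergence with the regularity of relative entropy.

The proof also identifies the models. In a coherent pair, $\succsim$ is represented by $\min_p\{E_pu(f)+C(p)\}$ for a unique convex lower semicontinuous $C$ with minimum zero. Let $M$ collect the extreme points of the sets of minimizers, as $f$ ranges over all acts, and put\footnote{On the role of minimizing probabilities in variational representations, see Cerreia-Vioglio et al.\ (2015).}
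\[
Q^*=\bigcap_{\delta>0}\operatorname{cl}\{p\in M:C(p)\le\delta\}.
\]
This set depends only on $\succsim$.

\begin{corollary}\label{cor:id}
Let $\succsim$ be the behavioral preference of a coherent pair, and let $Q'$ be a compact metrizable set of countably additive probabilities. A lower semicontinuous distance on $\Delta\times Q'$ represents $\succsim$ if and only if $Q^*\subseteq Q'\subseteq\cco Q^*$.
\end{corollary}

For example, take three states, distinct full-support models $r_0,r_1$ with midpoint $r$, and the criterion
\[
\min\big\{E_{r_0}u(f),\ E_{r_1}u(f),\ -\log E_re^{-u(f)}\big\}.
\]
With $\succsim^*$ equal to $\succsim$, it is coherent for $Q=\{r_0,r_1\}$. Choose a non-constant $\varphi$ with $E_{r_0}\varphi=E_{r_1}\varphi$. Near $\alpha\varphi$, with $\alpha>0$, the third term is strictly the smallest. The minimizing probability at $\alpha\varphi$ is therefore unique, and as $\alpha\downarrow0$ it tends to $r$ with a cost that tends to zero. So $r\in Q^*$ and A.6 fails for $Q$. Behavior reveals that the mixture $r$ is itself among the structured models.

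\begin{proposition}\label{pro:met}
There are a convex non-metrizable $Q$ and a coherent pair for which no uniform distance, and hence no lower semicontinuous one, represents $\succsim$.
\end{proposition}

\subsection{Both preferences}

To treat both relations at once, let each self also \emph{follow} a model in $Q$. A profile now lists acts together with models. We keep T.1 and T.2, allow T.3 only between selves who follow the same model, and replace T.4 by three trades for a self who follows $q$.
\begin{enumerate}
\item[T.5] \emph{Fair bet}: she replaces a constant act $x$ by $x+\eta-E_q\eta+\pi(\eta)$.
\item[T.6] \emph{Null change}: she alters her act on a $q$-null event.
\item[T.7] \emph{Switch}: she moves to a model $q'$ and replaces $x+\eta$ by $x+\eta+\omega(\eta,q,q')$.
\end{enumerate}
Here $\pi$ is a premium. The function $\omega\ge0$ is an \emph{allowance}: it vanishes when $\eta=0$, and it tends to zero as $q'\to q$ for fixed $\eta$ and $q$.

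\begin{enumerate}
\item[A.7] \emph{Attribution}: there are a premium, an allowance, and a model $q(f,g)\in Q$ for each pair with $f\not\succsim^*g$, such that the following holds. For no finite non-empty list of such pairs $(f_i,g_i)$, repetitions allowed, can the profile $(g_i,q(f_i,g_i))_i$ be traded into the profile $(f_i,q(f_i,g_i))_i$.
\end{enumerate}

A decision maker who denies that $f$ dominates $g$ must name a model that objects, and trading must not be able to overturn a list of her objections all at once.

\begin{theorem}\label{thm:gen}
For every measurable space and every compact $Q$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $(\succsim^*,\succsim)$ is coherent and satisfies attribution;
\item[(ii)] an onto affine $u$ and a lower semicontinuous divergence $c$ represent both $\succsim^*$ and $\succsim$.
\end{enumerate}
\end{theorem}

Such a divergence extends to every countably additive $q\notin Q$ by setting $c(q,q)=0$ and $c(p,q)=\infty$ for $p\ne q$. This only adds the diagonal to each sublevel set, so lower semicontinuity is kept. The pairs in Theorem \ref{thm:gen} are therefore exactly those that occur at $Q$ in some family covered by CHMM's Theorem 2. The generality has a price: A.7 is much closer to the representation than A.5 or A.6.

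\section{Conclusion}

A single set of structured models is enough to derive a statistical distance. For the decision criterion with a convex metrizable $Q$, no new axiom is needed. For the dominance relation one is needed, and its form depends on the regularity wanted: rules of inference deliver a uniform distance, but cannot characterize attained variational ones. We have kept CHMM's unbounded utility, and we do not claim that $c$ is unique. Theorem \ref{thm:main} and Proposition \ref{pro:old} also make no claim of measurability in $q$, whereas Theorems \ref{thm:crit} and \ref{thm:gen} give joint lower semicontinuity.

\appendix

\section{Proofs}

\subsection{Ancillary results}

A \emph{valuation} is a monotone concave $I:B_0\to\mathbb R$ with $I(0)=0$ and $I(\varphi+k)=I(\varphi)+k$ for $k\in\mathbb R$. Valuations are $1$-Lipschitz, and their mixtures and pointwise infima are valuations. By the duality in Maccheroni et al.\ (2006), the formulas
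\[
I^\star(p)=\sup_{\varphi\in B_0}\{I(\varphi)-E_p\varphi\},\qquad I(\varphi)=\min_{p\in\Delta}\{E_p\varphi+I^\star(p)\}
\]
define a bijection between valuations and convex lower semicontinuous functions $\Delta\to[0,\infty]$ with minimum zero. The map $I\mapsto I^\star(p)$ is increasing and convex, and $I^\star(p)=0$ if and only if $I\le E_p$. We write $\partial I(\varphi)$ for the non-empty compact convex set of minimizers in the second formula. If $I\ge\min_{p\in D}E_p$ with $D$ compact and convex, then $I^\star=\infty$ outside $D$. We also use the inequality
\begin{equation}\label{eq:quad}
E_p\eta+1\ge E_q\eta-2\|\eta\|+1\ge E_q\eta-\|\eta\|^2\qquad\forall p,q\in\Delta .
\end{equation}

The first lemma is due to CHMM.

\begin{lemma}\label{lem:basic}
A pair is coherent if and only if there are an onto affine $u$ and a non-empty family $\mathcal I$ of valuations such that, with $V=\inf\mathcal I$ and $C=V^\star$:
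\begin{enumerate}
\item[(a)] $f\succsim^*g$ if and only if $I(u(f))\ge I(u(g))$ for all $I\in\mathcal I$;
\item[(b)] $f\mapsto V(u(f))$ represents $\succsim$;
\item[(c)] $C^{-1}(0)=\cco Q$ and $C=\infty$ outside $\Delta^{\ll}(Q)$.
\end{enumerate}
\end{lemma}

\pf{Proof} For a coherent pair, (a) follows from CHMM's Lemmas 6 and 7 and Proposition 12, (b) from Steps 1--4 in the proof of their Theorem 1, and (c) from their Lemmas 3 and 4. None of these arguments uses the Borel assumption or the convexity of $Q$. Conversely, (a) and (b) directly give an unbounded dominance relation, a rational preference, A.1 and A.2. Since $I^\star\ge C$ for $I\in\mathcal I$, (c) gives A.3, and it gives A.4 by their Lemma 3.\eop

For a coherent pair we keep the notation $V$ and $C$, and write $\succeq$ for the relation that $\succsim^*$ induces on $B_0$. A valuation is \emph{compatible} if it is increasing for $\succeq$. By (a), $\varphi\succeq k$ if and only if $V(\varphi)\ge k$. Hence $V$ is the infimum of every family of valuations that represents $\succeq$, and every compatible $I$ has $I\ge V$ and $I^\star\ge C$. Also by (a),
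\begin{equation}\label{eq:open}
\varphi\not\succeq\psi\ \Longrightarrow\ \varphi+\varepsilon\not\succeq\psi\quad\text{for some }\varepsilon>0 .
\end{equation}

\begin{lemma}\label{lem:unif}
\begin{enumerate}
\item[(a)] Let $b:\Delta\times Q\to[0,\infty]$ vanish on the diagonal, and let $I_q(\varphi)=\inf_p\{E_p\varphi+b(p,q)\}$. Then $b$ satisfies the uniformity condition if and only if, for some premium $\pi$,
\begin{equation}\label{eq:sand}
E_q-\pi\le I_q\le E_q\qquad\forall q\in Q .
\end{equation}
\item[(b)] If $D\subseteq\Delta$ is compact, $W$ is a valuation, and $\min_{q\in D}E_q-\pi\le W\le\min_{q\in D}E_q$ for a premium $\pi$, then the zero set of $W^\star$ is $\cco D$.
\item[(c)] Every pair represented by an onto affine $u$ and a uniform distance is coherent.
\end{enumerate}
\end{lemma}

\pf{Proof} (a) Suppose $b$ is uniform and put $\pi(\eta)=\sup_{p,q}\{E_q\eta-E_p\eta-b(p,q)\}$, which lies in $[0,2\|\eta\|]$. Then (\ref{eq:sand}) holds. Given $\eta$ and $\varepsilon>0$, choose $\delta>0$ such that $b(p,q)<\delta$ implies $E_q\eta-E_p\eta\le\varepsilon$. For $2\alpha\|\eta\|\le\delta$ we get $\pi(\alpha\eta)\le\alpha\varepsilon$, so $\pi$ is a premium. Conversely, (\ref{eq:sand}) gives
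\[
\alpha|p(A)-q(A)|\le b(p,q)+\pi(\alpha1_A)+\pi(-\alpha1_A)\qquad\forall\alpha>0,
\]
which implies uniformity.

(b) By scaling bets to zero, $W\le E_p$ if and only if $\min_{q\in D}E_q\le E_p$. By separation, this means $p\in\cco D$.

(c) Apply Lemma \ref{lem:basic} to the family $\{I_q\}$. Its condition (c) follows from parts (a) and (b) and from $\inf_qI_q\ge\min_{p\in\Delta^{\ll}(Q)}E_p$.\eop

The next lemma covers both systems of trades. It is a separation argument of the kind that Fritz (2017) develops for many-copy conversion of resources. A \emph{position} is a pair $(\varphi,\ell)$ of a utility vector and a label. There is one label for T.1--T.4, and the labels are the models for the trades in A.7. In both systems, a self who holds a constant can change label freely, and a trade remains a trade when one constant is added to all positions before and after it.

Let $\mathcal B$ be the set of real functions $I$ on positions with $\min\varphi\le I(\varphi,\ell)\le\max\varphi$. For a profile $A$, let $I(A)$ be the sum of $I$ over its members. Let $\mathcal K$ consist of the $I\in\mathcal B$ for which no trade lowers this sum. Both sets are convex and compact for pointwise convergence. If $I\in\mathcal K$, each $I(\cdot,\ell)$ is a compatible valuation. Indeed, T.1 gives compatibility and monotonicity, T.2 gives translation invariance and hence continuity, and T.3 gives midpoint concavity.

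\begin{lemma}\label{lem:trade}
Let $y_i,z_i$, $i=1,\dots,n$, be positions, with $n\ge1$. If no $I\in\mathcal K$ satisfies $I(z_i)\le I(y_i)$ for all $i$, then there are positive integers $a_i$ such that the profile with $a_i$ copies of each $y_i$ can be traded into the profile with $a_i$ copies of each $z_i$.
\end{lemma}

\pf{Proof} Write $\to$ for tradability, $\uplus$ for the union of profiles, and $A^k$ for $A$ with the constant $k$ added to each member. By compactness, there is a finite non-empty list of trades $A_j\to B_j$ such that no $I\in\mathcal B$ makes all the numbers $I(y_i)-I(z_i)$ and $I(B_j)-I(A_j)$ nonnegative. Separate the compact convex set of these vectors from the nonnegative orthant. Some nonnegative weights then make the weighted sum strictly negative on $\mathcal B$. After a small perturbation and a rescaling, the weights are positive integers. Taking that many copies of each item, we get profiles $Y,Z,A,B$ with $A\to B$ and
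\[
I(Y\uplus B)<I(Z\uplus A)\qquad\forall I\in\mathcal B .
\]

Cancel the members common to $Y\uplus B$ and $Z\uplus A$. The remainders $D$ and $D'$ are disjoint and of equal size. Choose $I$ as large as possible on $D$ and as small as possible on $D'$. This shows that the maxima of the members of $D$ add up to strictly less than the minima of the members of $D'$. Upgrade the members of $D$ to their maxima, relabel them, make transfers and upgrade again. We reach $D'$ less a positive constant. Further transfers place the whole deficit on $A$, so
\[
Y\uplus A\to Y\uplus B\to Z\uplus A^{-\theta}\qquad\text{for some }\theta>0 .
\]
By transfers and a common shift, $Y\uplus A^k\to Z\uplus A^{k-\theta}$ for every real $k$. Repeating $N$ times, $N$ copies of $Y$ together with $A^k$ can be traded into $N$ copies of $Z$ together with $A^{k-N\theta}$.

Finally, add $|A|$ further copies of $y_1$. For large $k$ they can be traded into $A^k$ by upgrading to constants, relabeling and upgrading. For large $N$, the profile $A^{k-N\theta}$ can likewise be traded into $|A|$ copies of $z_1$.\eop

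The last lemma refines the counting argument of CHMM. It lets us move valuations slightly, so that each can be named after a model at which its cost vanishes.

\begin{lemma}\label{lem:label}
Let $Q$ be convex and satisfy (\ref{eq:size}), let the pair be coherent, and put $\kappa=|Q|$.
\begin{enumerate}
\item[(a)] Every family of valuations that represents $\succeq$ has a representing subfamily with at most $\kappa$ members.
\item[(b)] Let $T$ be a set of at most $\kappa$ pairs $\tau=(I,r)$ with $r\in Q$. There are $s(\tau,n)\in Q$, for $\tau\in T$ and $n\ge1$, such that the models
\[
q(\tau,n)=(1-\tfrac1n)\,r+\tfrac1n\,s(\tau,n)
\]
are pairwise distinct.
\end{enumerate}
\end{lemma}

\pf{Proof} (a) Compatible valuations ignore $Q$-null events. Since $\kappa\ge|\mathbb R|$, there are at most $\kappa$ simple functions up to such events. Keep one separating valuation for each pair of classes with $\varphi\not\succeq\psi$.

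(b) Well-order $T\times\mathbb N$ so that each element has fewer than $\kappa$ predecessors. The set $(1-\frac1n)r+\frac1nQ$ has $\kappa$ points, so at each stage one of them is still unused.\eop

\subsection{Representation results}

\pf{Proof of Theorem \ref{thm:main}} (ii) implies (i). By Lemma \ref{lem:unif}, the pair is coherent and the valuations $I_q$ of $c$ satisfy (\ref{eq:sand}). With the premium $\pi(\eta)+\pi(-\eta)$, none of T.1--T.4 lowers the sum of $I_q$ over a profile. If $n$ copies of $g$ are traded into $n$ copies of $f$, then $I_q(u(f))\ge I_q(u(g))$ for all $q$, so $f\succsim^*g$.

(i) implies (ii). Let $\pi$ be the premium in A.5.

\step{Step 1: $\mathcal K$ represents $\succeq$.} Its members are compatible. If $\varphi\not\succeq\psi$, take $\varepsilon$ from (\ref{eq:open}). By A.5 and Lemma \ref{lem:trade}, some $I\in\mathcal K$ has $I(\varphi)+\varepsilon\le I(\psi)$.

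\step{Step 2: every model is the derivative at zero of a member of $\mathcal K$.} The set $G=\{(I,q)\in\mathcal K\times\Delta:I\le E_q\}$ is compact and convex, and it projects onto $\mathcal K$. For $(I,q)\in G$, trade T.4 gives
\begin{equation}\label{eq:G}
E_q\eta\ge I(\eta)\ge-I(-\eta)-\pi(\eta)\ge E_q\eta-\pi(\eta).
\end{equation}
Let $D$ be the projection of $G$ on $\Delta$, which is compact and convex. Since $V=\inf\mathcal K$, Lemma \ref{lem:unif}(b) gives $D=C^{-1}(0)=Q$.

\step{Step 3: an auxiliary distance.} For $q\in Q$ put $K_q(\varphi)=\min\{I(\varphi):(I,q)\in G\}$. This is a compatible valuation between $E_q-\pi$ and $E_q$. As $G$ is compact and convex, $q\mapsto K_q(\varphi)$ is lower semicontinuous and convex. So is $d(p,q)=K_q^\star(p)$, jointly in its arguments. Therefore $d_Q$ is attained, convex and lower semicontinuous. Its valuation is $\min_qK_q=V$, and so $d_Q=C$.

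\step{Step 4: one valuation for each model.} Put $L_q=\min\{K_q,V+1\}$ and $\pi'(\eta)=\max\{\pi(\eta),\|\eta\|^2\}$. Each $L_q$ is a compatible valuation with $L_q^\star\le C+1$. By (\ref{eq:quad}), it lies between $E_q-\pi'$ and $E_q$.

Let $T$ contain all the pairs $(K_r,r)$ with $r\in Q$, and at most $|Q|$ pairs from $G$ whose valuations represent $\succeq$. With the notation of Lemma \ref{lem:label}, define
\[
I_q=(1-\tfrac1n)I+\tfrac1nL_{s(\tau,n)}\qquad\text{if }q=q(\tau,n)\text{ and }\tau=(I,r),
\]
and $I_q=L_q$ for all other $q\in Q$. These valuations are compatible, and every valuation appearing in $T$ is a pointwise limit of them. Hence they represent $\succeq$. They satisfy (\ref{eq:sand}) with $\pi'$, so $c(p,q)=I_q^\star(p)$ is a uniform distance, and $c(\cdot,q)\ge C$.

Given $p$ with $C(p)<\infty$, choose $r$ with $d(p,r)=C(p)$ and let $\tau=(K_r,r)$. Then
\[
c(p,q(\tau,n))\le(1-\tfrac1n)C(p)+\tfrac1n(C(p)+1)=C(p)+\tfrac1n .
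\]
Thus $c_Q=C$, so $c$ is variational and represents $\succsim$.

\smallskip
For the last statement, note that for $k>0$ the bound $I_q\ge E_q-k\|\cdot\|^2$ is equivalent to
\[
c(p,q)\ge\sup_\eta\{E_q\eta-E_p\eta-k\|\eta\|^2\}=\|p-q\|^2/(4k)\qquad\forall p\in\Delta .
\]
Both implications above turn quadratic premia into quadratic premia.\eop

\pf{Proof of Theorem \ref{thm:crit}} (ii) implies (i). By Lemma \ref{lem:unif}(c), $\succsim$ forms a coherent pair with the relation defined by (\ref{eq:dom}). Take $\eta_1,\dots,\eta_n$ as in A.6. The compact set $H=\{p:E_p\eta_i\ge0\ \forall i\}$ misses $Q$, and $c_Q$ is lower semicontinuous and positive outside $Q$. So $c_Q\ge\delta$ on $H$ for some $\delta>0$. Given $f$, let $\varphi=u(f)$ and let $p$ attain the minimum in (\ref{eq:crit}). Then $V(\varphi+t\eta)\le V(\varphi)+tE_p\eta$, so every bet attractive at $f$ has positive $p$-expectation. If all the bets in A.6 were attractive, we would have $p\in H$ and $\delta-c_Q(p)>0$, a contradiction.

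(i) implies (ii). We proceed in three steps.

\step{Step 1: $Q^*\subseteq Q$.} We first record a standard fact. Fix $\varphi,\xi\in B_0$ and choose any $p_t\in\partial V(\varphi+t\xi)$ for $t>0$. Along a subnet with $t\to0$, the $p_t$ converge to some $p$, and
\[
C(p_t)=V(\varphi+t\xi)-E_{p_t}(\varphi+t\xi)\to V(\varphi)-E_p\varphi .
\]
By lower semicontinuity, $p\in\partial V(\varphi)$ and $C(p_t)\to C(p)$. Moreover,
\[
E_{p_t}\xi\le\frac{V(\varphi+t\xi)-V(\varphi)}t\le\min_{p'\in\partial V(\varphi)}E_{p'}\xi .
\]
So $p$ attains the last minimum, and $\xi$ is attractive at $\varphi$ if and only if that minimum is positive.

Let $p^*\notin Q$. For each $q\in Q$ there is $\eta$ with $E_q\eta<0<E_{p^*}\eta$. By compactness, finitely many such bets $\eta_1,\dots,\eta_n$ meet the hypothesis of A.6. Let $\delta$ be as in that axiom. Call $p$ \emph{safe} if $\min_iE_p\eta_i\le0$ or $C(p)\ge\delta$. On $\partial V(\varphi)$ we have $E_p(\varphi-V(\varphi)+\delta)=\delta-C(p)$. Hence the safe points of $\partial V(\varphi)$ form a closed set $F_\varphi$, and A.6 says that it is non-empty for every $\varphi$.

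Now choose the $p_t$ above to be safe. Their limit is safe, so each functional $p\mapsto E_p\xi$ attains its minimum over $\partial V(\varphi)$ in $F_\varphi$. Thus $\cco F_\varphi=\partial V(\varphi)$. By Milman's theorem, a closed subset that generates a compact convex set contains all its extreme points (Phelps, 2001, Proposition 1.5). So all points of $M$ are safe. The open neighborhood $\{p:\min_iE_p\eta_i>0\}$ of $p^*$ therefore misses $\{p\in M:C(p)\le\delta/2\}$, and $p^*\notin Q^*$.

\step{Step 2: assigning a model to each point of $M$.} Since $Q$ is compact and metrizable, countably many events $A_k$ separate its points. Then $\rho(p,q)=\sum_k2^{-k}|p(A_k)-q(A_k)|$ is a continuous pseudometric on $\Delta$ and a metric on $Q$. Let $Q_0$ be the set of control measures if it is dense in $Q$, and $Q_0=Q$ otherwise. For each $m\ge1$ choose a finite $N_m\subseteq Q_0$ that comes within $\rho$-distance $1/m$ of every point of $Q$.

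For $p\in M$ with $C(p)>0$, let $r(p)$ be a point of $N_{\lceil1/C(p)\rceil}$ nearest to $p$. Then $\rho(p,r(p))\le\rho(p,Q)+C(p)$. Let $R$ be the closure in $\Delta\times Q\times[0,\infty)$ of
\[
\{(p,r(p),C(p)):p\in M,\ C(p)>0\}\cup\{(q,q,0):q\in Q\}.
\]
Every $(p,q,t)\in R$ satisfies $C(p)\le t$ and $\rho(p,q)\le\rho(p,Q)+t$. If $t>0$, then $q\in Q_0$, because only finitely many sets $N_m$ are used at costs above $t/2$. If $t=0$, then $p\in Q^*\cup Q=Q$, so $\rho(p,q)=0$ and $p=q$.

\step{Step 3: the distance.} Put $b(p,q)=\inf\{t:(p,q,t)\in R\}$, with $\inf\emptyset=\infty$. Its sublevel sets are projections of compact sets, so $b$ is lower semicontinuous. It vanishes exactly on the diagonal, and is therefore uniform. Also $b(p,q)\ge C(p)$, and for each $p\in M$ equality holds for some $q$. For $C(p)=0$, this uses $p\in Q^*\subseteq Q$.

The valuations $I_q(\varphi)=\min_p\{E_p\varphi+b(p,q)\}$ are lower semicontinuous in $q$ and satisfy (\ref{eq:sand}). Each $\partial V(\varphi)$ meets $M$, so $\min_qI_q=V$. Hence $c(p,q)=I_q^\star(p)$ is a lower semicontinuous distance that represents $\succsim$. Suppose that control measures are dense. For $q\in Q_0$, the inequality $c(\cdot,q)\ge C$ shows that $c(p,q)<\infty$ implies $p\ll q$. For $q\notin Q_0$ we have $I_q=E_q$. So $c$ is a divergence.

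\step{The convex case.} By lower semicontinuity, $Q^*\subseteq C^{-1}(0)=Q$. Steps 2 and 3 use only this inclusion. They yield a lower semicontinuous divergence $c$, and so A.6 holds. Let $\hat c$ be the supremum of the continuous affine functions on $\Delta\times Q$ that lie below $c$. It is convex and lower semicontinuous. These functions include $V(\varphi)-E_p\varphi$ and $E_q\eta-E_p\eta-\pi(\eta)$. The former give $C(p)\le\hat c(p,q)\le c(p,q)$, so $\hat c$ is a cost that represents $\succsim$. The latter show that it is a distance.

Fix an event $A$ and $k>0$. The compact sets
\[
\{(p,q):c(p,q)+n\,q(A)\le k\,p(A)-1\}
\]
decrease with $n$. Their intersection is empty because $c$ is a divergence, so one of them is empty. For that $n$ we have $\hat c(p,q)\ge k\,p(A)-1-n\,q(A)$. Since $k$ is arbitrary, $\hat c(p,q)=\infty$ whenever $q(A)=0<p(A)$.\eop

\pf{Proof of Corollary \ref{cor:id}} The set $Q^*$ lies in $C^{-1}(0)=\partial V(0)$ and contains its extreme points, so $\cco Q^*=C^{-1}(0)=\cco Q$. Each side of the claimed equivalence implies $\cco Q'=\cco Q$; for the representation, this is Lemma \ref{lem:unif}(b). Then $Q'$ and $Q$ have the same null events, and the pair is coherent for $Q'$. The preceding proof shows that a representation on $Q'$ exists if and only if $Q^*\subseteq Q'$.\eop

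\pf{Proof of Theorem \ref{thm:gen}} (ii) implies (i). Lemma \ref{lem:unif} gives coherence and a premium satisfying (\ref{eq:sand}). The map $q\mapsto I_q(\eta)$ is lower semicontinuous, so $\omega(\eta,q,q')=\max\{I_q(\eta)-I_{q'}(\eta),0\}$ is an allowance. No trade lowers the sum of $I(\varphi,q)=I_q(\varphi)$ over a profile. For $f\not\succsim^*g$, let $q(f,g)$ be a model $q$ with $I_q(u(f))<I_q(u(g))$. The conversions excluded by A.7 would lower the sum, so they are impossible.

(i) implies (ii). For each pair with $f\not\succsim^*g$, consider the closed condition
\[
I(u(f),q(f,g))\le I(u(g),q(f,g))
\]
on $I\in\mathcal K$. By A.7 and Lemma \ref{lem:trade}, any finitely many of these conditions can be met together. By compactness, one $I$ meets them all. By (\ref{eq:open}), the compatible valuations $I_q=I(\cdot,q)$ then represent $\succeq$, and so $\inf_qI_q=V$.

Put $c(p,q)=I_q^\star(p)$. Trade T.5 gives $I_q\ge E_q-\pi$. By scaling bets to zero, $I_q\le E_p$ forces $p=q$. Since $I_q^\star$ has a zero, it vanishes exactly at $q$. If $q(A)=0$, trade T.6 gives $I_q(-k1_A)=0$ for all $k>0$, so $c(p,q)\ge k\,p(A)$. Thus $c$ is a divergence. Trade T.7 gives $I_{q'}(\eta)\ge I_q(\eta)-\omega(\eta,q,q')$, so $q\mapsto I_q(\eta)$ is lower semicontinuous. Hence $c$ is lower semicontinuous, and it represents both relations.\eop

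\subsection{Other proofs}

\pf{Proof of Proposition \ref{pro:old}} (i) Take a representing family of at most $|Q|$ valuations that contains $V$. Pair each member $I$ with a zero $r$ of $I^\star$; it lies in $Q$ because $I^\star\ge C$. Apply Lemma \ref{lem:label}(b) to these pairs $\tau=(I,r)$. For $q=q(\tau,n)$ put
\[
I_q=(1-\tfrac1n)I+\tfrac1nV,\qquad n_q=n .
\]
For all other $q$ put $I_q=V$ and $n_q=1$. These compatible valuations represent $\succeq$, because each $I$ is a limit of them. Since $V\le E_s$ for all $s\in Q$, we have $I_q\le E_q$. So $c(\cdot,q)=I_q^\star$ is a cost. It satisfies $c(\cdot,q)\ge C$, with equality for the models $q(\tau,n)$ that come from $V$.

(ii) Put
\[
W_q(\varphi)=\min_p\big\{E_p\varphi+\max\{c(p,q),\varepsilon/n_q\}\big\},\qquad J_q=\min\{E_q,W_q\},
\]
and $c'(\cdot,q)=J_q^\star$. Since $W_q(0)>0$, the valuation $J_q$ equals $E_q$ near zero. So $c'(\cdot,q)$ vanishes exactly at $q$. Moreover,
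\[
I_q\le J_q\le I_q+\varepsilon/n_q,\qquad c(\cdot,q)\le c'(\cdot,q)\le\max\{c(\cdot,q),\varepsilon/n_q\}.
\]
If $C(p)=0$, then $p\in Q$ and $c'(p,p)=0$. If $C(p)>0$, then $c'(p,q(\tau,n))=C(p)$ when $\tau$ comes from $V$ and $n$ is large. Thus $c'$ is an attained distance with $c'_Q=C$.

Each original $I$ is still a limit of the $J_q$, so unanimity of the $J_q$ implies dominance. Conversely, $\varphi\succeq\psi$ implies $V(\varphi)\ge V(\psi)$. If the difference is at least $\varepsilon$, then for all $q$,
\[
J_q(\varphi)\ge I_q(\varphi)\ge I_q(\psi)+\varepsilon/n_q\ge J_q(\psi).
\]
This proves the claim.\eop

In the remaining proofs $X=\mathbb R$, $u$ is the identity, and a family of valuations defines a pair as in Lemma \ref{lem:basic}.

\pf{Proof of Proposition \ref{pro:size}} We first check that $\kappa=|Q|$ satisfies $\kappa^{\aleph_0}=\kappa$. Let $D_n$ be a maximal subset of $Q$ with pairwise norm distances at least $1/n$. Choosing for each $q$ a point of $D_n$ within $1/n$ injects $Q$ into $\prod_nD_n$. Let $(n_k)$ list each positive integer infinitely often. Choose positive weights $w_k$ with sum one and $2\sum_{j>k}w_j<w_k/n_k$. Since $Q$ is convex and norm closed, $(d_k)\mapsto\sum_kw_kd_k$ maps $\prod_kD_{n_k}$ into $Q$. The choice of weights makes it injective. So $\kappa^{\aleph_0}\le\prod_k|D_{n_k}|\le\kappa$.

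Let $\bar q$ be a control measure and $P=\{p\in\Delta:p\le2\bar q\}$. Consider the family formed by the $E_q$, for $q\in Q$, and by
\[
J_p=\min\{E_{\bar q},E_p+1\},\qquad p\in P .
\]
Its infimum $V$ equals $\min_{q\in Q}E_q$ near zero, and $C=\infty$ outside the compact convex set $\operatorname{co}(Q\cup P)$. So the pair is coherent. By (\ref{eq:quad}), no trade with premium $2\|\eta\|^2$ lowers the sum of any member of the family. Hence A.5 holds.

As (\ref{eq:size}) fails, some event $A$ has $0<\bar q(A)<1$. Let $p_0\in P$ have density $1+1_A-\bar q(A)$. Let $\varphi_0=-k1_A$, with $k$ so large that $p_0$ belongs to
\[
P_0=\{p\in P:E_p\varphi_0+1<E_{\bar q}\varphi_0\}.
\]
Suppose that at most $\kappa$ valuations $I_j$ represent $\succeq$, and pick $p_j\in\partial I_j(\varphi_0)$. Since $C(p_j)<\infty$, each $p_j$ has a density in $L^1(\bar q)$. The closed span of these densities has at most $\kappa^{\aleph_0}=\kappa$ elements, while $L^1(\bar q)$ has more. So some $\eta\ne0$ in $L^\infty(\bar q)$ satisfies $E_{p_j}\eta=0$ for all $j$.

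If $t\in\mathbb R$ and $\xi\le t\eta$ is simple, then $I_j(\varphi_0+\xi)\le I_j(\varphi_0)+E_{p_j}\xi\le I_j(\varphi_0)$ for all $j$. So $\varphi_0\succeq\varphi_0+\xi$. For $p\in P_0$ and $\xi$ of small norm, $J_p(\varphi_0+\xi)=J_p(\varphi_0)+E_p\xi$, and therefore $E_p\xi\le0$. Approximating $t\eta$ uniformly from below, for small $t$ of both signs, gives $E_p\eta=0$ on $P_0$.

Any $p\in P$ has $(1-\alpha)p_0+\alpha p\in P_0$ for small $\alpha>0$. Hence $E_p\eta=0$ on all of $P$. In particular $E_{\bar q}\eta=0$, so $1+\eta/\|\eta\|_\infty$ is the density of a member of $P$. This gives $E_{\bar q}\eta^2=0$, a contradiction.\eop

\pf{Proof of Proposition \ref{pro:limits}} Let $S=\{0,\dots,4\}$, and write the points of $Q$ as $r_\theta=(1-\theta)r_0+\theta r_1$. Define
\begin{align*}
J_i(\varphi)&=\min\{E_{r_0}\varphi,\varphi(i)+1\}\qquad i=1,3,\\
J_i(\varphi)&=\min\{E_{r_1}\varphi,\varphi(i)+1\}\qquad i=2,4.
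\end{align*}
When $\|\varphi\|\le1/2$, each minimum equals its first term. Hence all the families used below define coherent pairs. For $z\in\mathbb R^4$, let $\varphi_z$ denote any function with $\varphi_z(i)=z_i-1$ for $i\ge1$ and $\min_\theta E_{r_\theta}\varphi_z\ge\max_iz_i$. It exists, since $\varphi_z(0)$ can be taken large. Then $J_i(\varphi_z)=z_i$. A mixture of $\varphi_z$ and $\varphi_{z'}$ is an admissible choice for the corresponding mixture of $z$ and $z'$.

(i) Let $\succeq$ be represented by $J_1$, $J_2$ and $J=\min\{J_3,J_4\}$. On acts of norm at most $1/2$, this is unanimous expected utility over $Q$. Suppose that a distance with valuations $I_q$ represents $\succeq$. For each $q$,
\[
F(z_1,z_2,z_3)=I_q(\varphi_{(z_1,z_2,z_3,z_3)})
\]
is a well-defined valuation on $\mathbb R^3$. So $F(z)\le\mu\cdot z$ for some probability vector $\mu$. By compatibility,
\[
I_q=F(J_1,J_2,J)\le\mu_1E_{r_0}+\mu_2E_{r_1}+\mu_3E_r\qquad\text{for both }r=r_0\text{ and }r=r_1 .
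\]
As $I_q^\star$ has only one zero, $\mu_3=0$. Thus $I_q(\varphi_{(0,0,1,1)})\le0$ for all $q$, and so $0\succeq\varphi_{(0,0,1,1)}$. This contradicts $J(\varphi_{(0,0,1,1)})=1$.

(ii) The relation given by $\{J_1,J_2\}$ is represented by $I_{r_\theta}=(1-\theta)J_1+\theta J_2$. This valuation is affine in $\theta$ and equals $E_{r_\theta}$ near zero. Its conjugate is thus a convex lower semicontinuous distance, and a divergence by full support. The same holds for $\{J_3,J_4\}$. The intersection $\succeq$ is represented by all four $J_i$, and it satisfies A.5 by (\ref{eq:quad}).

Suppose that an attained variational distance $c$, with valuations $I_q$, represents $\succeq$. Then $\inf_qI_q=V$, and duality gives $c_Q=C$. Fix $\theta$, and let $p$ put mass $1-\theta$ on state $1$ and $\theta$ on state $2$. Since $V\le E_p+1$, some $q$ has $c(p,q)\le1$, that is, $I_q\le E_p+1$. Each $\varphi$ is indifferent to $\varphi_z$ with $z=(J_i(\varphi))_i$, so
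\[
I_q(\varphi)=I_q(\varphi_z)\le(1-\theta)J_1(\varphi)+\theta J_2(\varphi)\le E_{r_\theta}\varphi .
\]
This forces $q=r_\theta$. As $\theta$ is arbitrary, $I_q(\varphi_{(0,0,1,1)})\le0$ for every $q\in Q$. So $0\succeq\varphi_{(0,0,1,1)}$, which contradicts $J_3(\varphi_{(0,0,1,1)})=1$.\eop

\pf{Proof of Proposition \ref{pro:met}} Give $S=\{-1,1\}^{[0,1]}$ the product $\sigma$-algebra and the fair-coin measure $m$, with coordinates $e_\gamma$. Let $q_\gamma$ have density $1+e_\gamma/2$, and let $Q$ be the closed convex hull of these models. Its members lie between $m/2$ and $2m$. For $\gamma\ne\gamma'$ put $p_{\gamma\gamma'}=q_\gamma+q_{\gamma'}-m$, and define
\[
V(\varphi)=\min\Big\{\min_{q\in Q}E_q\varphi,\ \inf_{\gamma\ne\gamma'}\big(E_{p_{\gamma\gamma'}}\varphi+|\gamma-\gamma'|\big)\Big\}.
\]
Fix $\varphi$ and $\varepsilon>0$. By Bessel's inequality, $|E_{q_\gamma}\varphi-E_m\varphi|\le\varepsilon$ for all but finitely many $\gamma$. So $E_{p_{\gamma\gamma'}}\varphi\ge\min_{q\in Q}E_q\varphi-\varepsilon$ for all but finitely many pairs, and those pairs have positive cost. Hence $V(\alpha\varphi)/\alpha\to\min_{q\in Q}E_q\varphi$ as $\alpha\downarrow0$, and $C^{-1}(0)=Q$ by Lemma \ref{lem:unif}(b). Also $C(p)=\infty$ unless $p\le2m$. The family $\{V\}$ therefore defines a coherent pair.

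Suppose that a uniform distance represents $\succsim$, so that $V=\inf_qI_q$ and (\ref{eq:sand}) holds. Since $[0,1]$ is uncountable, some $\alpha=1/n$ satisfies $\pi(-2\alpha e_\gamma)\le\alpha/4$ for infinitely many $\gamma$. Take two of them with $0<|\gamma-\gamma'|<\alpha/4$, and let $\varphi=-\alpha(e_\gamma+e_{\gamma'})$. On $Q$ we have $E_q\varphi\ge-\alpha/2$. By concavity,
\[
I_q(\varphi)\ge\tfrac12I_q(-2\alpha e_\gamma)+\tfrac12I_q(-2\alpha e_{\gamma'})\ge E_q\varphi-\alpha/4\ge-3\alpha/4 .
\]
But $V(\varphi)\le-\alpha+|\gamma-\gamma'|<-3\alpha/4$, a contradiction. By Theorem \ref{thm:crit}, $Q$ is not metrizable.\eop

\end{document}
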